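\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, bm}
\usepackage[shortlabels]{enumitem}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bpi}{\bm{\pi}}
\newcommand{\Mye}{\mathsf{Mye}}
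\newcommand{\Reg}{\mathsf{Reg}}

\title{Gradients as Taxes:\\ A Short Proof of Strategic Robustness in Repeated Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bidders in repeated single-item auctions can protect themselves by running any no-regret algorithm on the gradients of their utilities in quantile space. \citet{Zhao26} proves that, if every auction format is monotone and charges nothing for a zero bid, then the auctioneer's expected revenue over $T$ rounds exceeds $T$ times Myerson's optimal revenue by at most the sum of the algorithms' regrets.

We give a short, self-contained proof of this theorem, with the same hypotheses and the same bound. The idea is to charge each bidder her gradient as a tax. A sign check shows that the tax makes her current strategy dominant, so expected revenue plus tax is at most Myerson's revenue. Her expected total tax is the negative of her algorithm's expected regret against the zero bid, and the theorem follows. The proof needs neither Myerson's payment formula nor the computation of any auction's revenue.
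\end{abstract}

\section{Introduction}
An auctioneer sells one item in each of $T$ rounds to $n$ bidders, whose values are drawn afresh from a product distribution $\D$. The bidders learn how to bid, and the auctioneer, who knows how they learn, may redesign the auction in every round. \citet{BMSW18} discovered that against many standard no-regret algorithms she can earn more per round than $\Mye(\D)$, the revenue of the optimal one-shot auction of \citet{Myerson81}. A bidding algorithm is called \emph{strategically robust} if it holds her expected revenue to $\Mye(\D)\cdot T+o(T)$.

\citet{KSS24} obtained strategic robustness in first-price auctions by running online gradient ascent on a quantile representation of bidding strategies. \citet{Zhao26} then showed that both the learning algorithm and the auction format can be far more general.

\begin{theorem}[\citealp{Zhao26}; informal version of Proposition~\ref{prop:regret} and Theorem~\ref{thm:main}]
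Suppose that each bidder $i$ feeds her quantile-space gradients to an online learning algorithm with regret at most $\Reg_{\A_i}$, and that every auction format has a monotone allocation and charges nothing for a zero bid. Then bidder $i$ has regret at most $\Reg_{\A_i}$, and the auctioneer's expected total revenue is at most $\Mye(\D)\cdot T+\sum_i\Reg_{\A_i}$.
\end{theorem}

The original proof evaluates a gradient expression and the revenue of a truthful auction separately, and finds that the two match. This leaves a question:
\begin{quote}
Why should the gradient of a bidder's utility have anything to do with a truthful auction?
\end{quote}
Our answer is that the gradient, added to the bidder's payment, is what makes the auction truthful. This observation (Lemma~\ref{lem:main}) gives both halves of the theorem in a few lines.

\subsection{Technical overview}\label{sec:overview}

\paragraph{The analysis in \citet{Zhao26}.}
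For each round, that paper builds an auxiliary auction by composing the allocation function with the bidders' strategies and attaching the payments given by Myerson's integral formula. Myerson's lemma shows that this auction is truthful (Claim~4.5 there). Its expected revenue is then evaluated as a double sum, by integrating the payment formula over each interval of values (Claim~4.6). A second calculation expands the regret against the zero bid and identifies it with the actual revenue minus this double sum (Lemma~4.7). The no-regret property has a separate proof, through the optimality of monotone strategies and the concavity of the utility (Lemmas~3.2, 3.5 and~3.6).

\paragraph{Our approach.}
We define the auxiliary payments from the gradient, so that there is nothing to match. Let $\bpi$ be the distribution of a bidder's bid, and let $\br$ be the gradient of her utility with respect to $\bpi$. Imagine that bid $k$ carries a tax of $r_k-r_0$. Subtracting this tax cancels the gradient, which means that every type at a threshold between two adjacent bids becomes indifferent between them. As the allocation is monotone, the types above the threshold prefer the higher bid and those below prefer the lower one. The bidder's current strategy is therefore dominant in the taxed auction, and in each round
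\[
    \E[\text{revenue}]+\E[\text{taxes}]\le\Mye(\D).
\]
Averaged over her own value, the bidder's tax is $\br^\top\bpi-r_0$, the margin by which her learning algorithm beats action $0$. Over $T$ rounds these margins add up to at least $-\Reg_{\A_i}$. That is the whole argument.

The taxed auction turns out to equal the auxiliary auction of \citet{Zhao26}, and the comparison with the zero bid also comes from earlier work. Our contribution is the route through Lemma~\ref{lem:main}, which replaces Myerson's lemma, both calculations above, and the structural lemmas behind the no-regret property. The one computation we retain is that of the gradient itself, which we derive in Section~\ref{sec:gradient}.

\subsection{Related work}
The quantile formulation is due to \citet{KSS24}. For one bidder in a first-price auction, they also related the gradient in the direction of the zero bid to the revenue of a posted price. Concurrently with \citet{Zhao26}, \citet{CLWZ26} used this relation to prove the single-bidder first-price case of the theorem, and they went on to treat unknown priors. To our knowledge, the proof in \citet{Zhao26} is the only earlier one for many bidders and general formats. For non-manipulability in general games, which rests on swap regret, see \citet{DSS19} and \citet{MMSS22}.

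The ideas behind Lemma~\ref{lem:main} are classical in other settings. Passing from indifference between adjacent options to global optimality is the single-crossing argument of screening theory \citep{MR78}. In optimal transport, the derivative of the optimal value with respect to a marginal is a dual potential \citep[Chapter~7]{Santambrogio15}, and dual potentials act as prices that implement an assignment \citep{Rochet87,Ekeland10}. Letting an auction bid on the bidders' behalf is the revelation principle \citep{Myerson81}. We use none of these results as a black box.

\section{Preliminaries}
\subsection{Single-item auctions}
The values $v_1,\dots,v_n\in[0,1]$ are independent, and $v_i$ has a continuous (atomless) distribution $\D_i$ with CDF $F_i$. We write $\D:=\D_1\times\dots\times\D_n$ and $\X:=\{\mathbf{y}\in[0,1]^n:\sum_i y_i\le1\}$. An \emph{auction} maps a vector of reported values to an allocation in $\X$ and a payment vector in $[0,1]^n$. A bidder with value $v$ who wins with probability $x$ and pays $p$ has utility $xv-p$.

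An auction is \emph{incentive-compatible} (IC) if a truthful report maximizes each bidder's utility, whatever the others report. It is \emph{individually rational} (IR) if a truthful report always yields non-negative utility. Myerson's revenue $\Mye(\D)$ is the largest expected revenue of an IC and IR auction under truthful reports $\bv\sim\D$. We use nothing about $\Mye(\D)$ beyond this definition.

\subsection{Repeated auction game with no-regret learners}
The model is that of \citet{Zhao26}. The available bids are $0,\frac1K,\dots,1$, and we refer to the bid $\frac kK$ by its index $k\in B:=\{0,\dots,K\}$. Round $t\in[T]$ has four steps.
\begin{enumerate}[(1)]
    \item Each bidder $i$ picks a (measurable) bidding strategy $s_i^{(t)}:[0,1]\to B$.
    \item Knowing these strategies and the past, and possibly at random, the auctioneer picks a format $\M^{(t)}=(\bx^{(t)},\bp^{(t)})$, where $\bx^{(t)}:B^n\to\X$ and $\bp^{(t)}:B^n\to[0,1]^n$.
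    \item Values $\bv^{(t)}\sim\D$ are drawn independently of everything so far, and bidder $i$ bids $b_i^{(t)}:=s_i^{(t)}(v_i^{(t)})$.
    \item The allocation is $\bx^{(t)}(\bb^{(t)})$, the payments are $\bp^{(t)}(\bb^{(t)})$, and the format and bids become public.
\end{enumerate}

\begin{assumption}\label{as:format}
For all $t\in[T]$, $i\in[n]$ and $\bb_{-i}\in B^{n-1}$:
\begin{enumerate}[i.]
    \item (Allocation monotonicity) $x_i^{(t)}(k,\bb_{-i})$ is non-decreasing in $k$.
    \item (Voluntary participation) $p_i^{(t)}(0,\bb_{-i})=0$.
\end{enumerate}
\end{assumption}

Bidder $i$'s utility function in round $t$ and her regret are
\[
    u_i^{(t)}(s):=\E_{v\sim\D_i}\big[x_i^{(t)}(s(v),\bb_{-i}^{(t)})\,v-p_i^{(t)}(s(v),\bb_{-i}^{(t)})\big],
    \qquad
    \Reg_i:=\sup_{s}\sum_{t\in[T]}\big(u_i^{(t)}(s)-u_i^{(t)}(s_i^{(t)})\big),
\]
where $s$ ranges over all bidding strategies.

\section{The quantile strategy space}\label{sec:quantile}
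Throughout this section we fix a bidder $i$, a round $t$, a format satisfying Assumption~\ref{as:format}, and the other bids $\bb_{-i}$. We drop the indices $i$ and $t$, and write $x_k$ and $p_k$ for the bidder's allocation and payment when she bids $k$. Thus $0\le x_0\le\dots\le x_K\le1$ and $p_0=0$.

\subsection{Quantile strategies}
Let $F^{-1}(y):=\min\{v\in[0,1]:F(v)\ge y\}$. If $z$ is uniform on $[0,1]$, then $F^{-1}(z)$ has CDF $F$. Since the prior is atomless, $F(F^{-1}(y))=y$, and so $F^{-1}$ is strictly increasing.

\begin{definition}
A quantile strategy is a probability distribution $\bpi=(\pi_0,\dots,\pi_K)$ on $B$. For $j\in[K]$, let $y_j:=\pi_0+\dots+\pi_{j-1}$ and $\theta_j:=F^{-1}(y_j)$. The associated bidding strategy is
\[
    s_{\bpi}(v):=\big|\{j\in[K]:\theta_j<v\}\big|.
\]
\end{definition}

The thresholds $\theta_j$ are non-decreasing, so $s_{\bpi}(v)\ge j$ if and only if $v>\theta_j$. This event has probability $1-y_j$, and hence \emph{the bid $s_{\bpi}(v)$ has distribution $\bpi$}.

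\subsection{The gradient of the quantile utility function}\label{sec:gradient}
The quantile utility function is $q(\bpi):=u(s_{\bpi})$. By raising her bid from $j-1$ to $j$, a bidder with value $v$ gains
\[
    g_j(v):=(x_j-x_{j-1})\,v-(p_j-p_{j-1}).
\]
Under $s_{\bpi}$, she makes this raise exactly when her quantile exceeds $y_j$. Therefore
\[
    q(\bpi)=x_0\,\E[v]+\sum_{j=1}^K\int_{y_j}^1 g_j\big(F^{-1}(z)\big)\,dz.
\]
The variable $\pi_k$ appears in $y_j$ exactly when $j>k$, so the gradient $\br:=\nabla q(\bpi)$ is given by
\begin{equation}\label{eq:gradient}
    r_k=-\sum_{j>k}g_j(\theta_j)=p_K-p_k-\sum_{j>k}(x_j-x_{j-1})\,\theta_j,\qquad k\in B.
\end{equation}
The last sum lies in $[0,1]$, so $r_k\in[-2,1]$. Eq.~\eqref{eq:gradient} is the formula that the algorithm of \citet{Zhao26} evaluates, with indices shifted by one. As in that algorithm, $\nabla q(\bpi)$ means this vector at every $\bpi$, including boundary points and points where a jump of $F^{-1}$ gives $q$ a kink. Nothing below requires differentiability.

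\subsection{Main lemma}
\begin{lemma}\label{lem:main}
Let $\br=\nabla q(\bpi)$. For every value $v\in[0,1]$, the bid $k=s_{\bpi}(v)$ maximizes $x_kv-p_k-r_k$ over $k\in B$.
\end{lemma}
\begin{proof}
By Eq.~\eqref{eq:gradient}, $r_j-r_{j-1}=g_j(\theta_j)$. So raising the bid from $j-1$ to $j$ changes the objective by
\[
    g_j(v)-g_j(\theta_j)=(x_j-x_{j-1})(v-\theta_j).
\]
Since $x_j\ge x_{j-1}$, this is non-negative for $j\le s_{\bpi}(v)$ and non-positive for $j>s_{\bpi}(v)$.
\end{proof}

\section{From no-regret to strategically robust learning}
\begin{definition}\label{def:online}
In each round $t\in[T]$, an online learning algorithm $\A$ outputs a distribution $\bpi^{(t)}$ on $B$ and then receives a reward vector $\br^{(t)}\in[-2,2]^{K+1}$. It has regret at most $\Reg_{\A}$ if, for every reward sequence and every $k\in B$,
\[
    \sum_{t\in[T]}\big(r_k^{(t)}-(\br^{(t)})^\top\bpi^{(t)}\big)\le\Reg_{\A}.
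\]
\end{definition}

Algorithm~\ref{alg:meta} turns any such algorithm into a bidder. Its reward vectors are in the required range by Eq.~\eqref{eq:gradient}.

\begin{algorithm}[ht]
\KwIn{an online learning algorithm $\A_i$ and the CDF $F_i$}
\For{$t=1,\dots,T$}{
    Get a distribution $\bpi^{(i,t)}$ from $\A_i$\;
    Play the associated bidding strategy $s_i^{(t)}:=s_{\bpi^{(i,t)}}$, with thresholds computed from $F_i$\;
    Compute $\br^{(i,t)}:=\nabla q_i^{(t)}(\bpi^{(i,t)})$ by Eq.~\eqref{eq:gradient}, and give it to $\A_i$ as the reward vector\;
}
\caption{The meta-algorithm of \citet{Zhao26}, for bidder $i$}
\label{alg:meta}
\end{algorithm}

The no-regret property follows directly from the main lemma. It is not needed for the revenue bound.

\begin{proposition}[{\citealp[Proposition~4.2]{Zhao26}}]\label{prop:regret}
Under Assumption~\ref{as:format}, if bidder $i$ runs Algorithm~\ref{alg:meta} and $\A_i$ has regret at most $\Reg_{\A_i}$, then $\Reg_i\le\Reg_{\A_i}$.
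\end{proposition}
\begin{proof}
Let $s$ be any bidding strategy, and let $\bm{\rho}$ be the distribution of $s(v)$ for $v\sim\D_i$. Compare the bids $s(v)$ and $s_i^{(t)}(v)$ by Lemma~\ref{lem:main}, and average over $v$, to get
\[
    u_i^{(t)}(s)-u_i^{(t)}(s_i^{(t)})\le(\br^{(i,t)})^\top(\bm{\rho}-\bpi^{(i,t)}).
\]
Since $\bm{\rho}$ does not depend on $t$, the right-hand sides sum to at most $\Reg_{\A_i}$.
\end{proof}

We now state the main theorem.

\begin{theorem}[{\citealp[Theorem~4.3]{Zhao26}}]\label{thm:main}
Suppose that every bidder $i\in[n]$ runs Algorithm~\ref{alg:meta} with an algorithm $\A_i$ of regret at most $\Reg_{\A_i}$. Then, for every prior $\D$ and every auctioneer, adaptive or randomized, whose formats satisfy Assumption~\ref{as:format},
\[
    \E\Big[\sum_{t\in[T]}\sum_{i\in[n]}p_i^{(t)}(\bb^{(t)})\Big]\le\Mye(\D)\cdot T+\sum_{i\in[n]}\Reg_{\A_i}.
\]
\end{theorem}

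\subsection{Auxiliary auctions}
Once the quantile strategies and the format of round $t$ are fixed, Eq.~\eqref{eq:gradient} gives bidder $i$'s gradient as a function $\br^{(i,t)}(\bb_{-i})$ of the \emph{other} bids alone.

\begin{definition}
The taxed auction $\tilde\M^{(t)}$ converts reports $\bv\in[0,1]^n$ into bids $b_i:=s_i^{(t)}(v_i)$, allocates according to $\bx^{(t)}(\bb)$, and charges bidder $i$
\[
    p_i^{(t)}(\bb)+r^{(i,t)}_{b_i}(\bb_{-i})-r^{(i,t)}_{0}(\bb_{-i}).
\]
\end{definition}

\begin{claim}\label{claim:taxed}
The taxed auction is IC and IR, and its payments lie in $[0,1]$.
\end{claim}
\begin{proof}
Fix a bidder with value $v$, fix the other reports, and use the notation of Section~\ref{sec:quantile}. A report that is converted into bid $k$ gives her utility $x_kv-p_k-r_k+r_0$. By Lemma~\ref{lem:main}, the truthful report attains the maximum of this expression over $k\in B$, which proves IC. The maximum is at least the value at $k=0$, namely $x_0v\ge0$, which proves IR. Finally, by Eq.~\eqref{eq:gradient} and $p_0=0$, the payment is $p_k+r_k-r_0=\sum_{j\le k}(x_j-x_{j-1})\theta_j\in[0,1]$.
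\end{proof}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\E_t$ denote expectation conditioned on everything that precedes step~(3) of round $t$. The conditioning fixes $\tilde\M^{(t)}$ and leaves $\bv^{(t)}$ distributed as $\D$. By Claim~\ref{claim:taxed} and the definition of $\Mye(\D)$,
\[
    \sum_{i\in[n]}\E_t\big[p_i^{(t)}(\bb^{(t)})\big]+\sum_{i\in[n]}\E_t\Big[r^{(i,t)}_{b_i^{(t)}}-r^{(i,t)}_0\Big]\le\Mye(\D).
\]
Under the conditioning, the bid $b_i^{(t)}$ has distribution $\bpi^{(i,t)}$ and is independent of $\br^{(i,t)}$, which depends only on the other bidders' values. So we may replace $r^{(i,t)}_{b_i^{(t)}}$ by $(\br^{(i,t)})^\top\bpi^{(i,t)}$ inside the expectation. Taking total expectations and summing over $t$ gives
\[
    \E\Big[\sum_{t\in[T]}\sum_{i\in[n]}p_i^{(t)}(\bb^{(t)})\Big]
    \le\Mye(\D)\cdot T+\sum_{i\in[n]}\E\Big[\sum_{t\in[T]}\big(r_0^{(i,t)}-(\br^{(i,t)})^\top\bpi^{(i,t)}\big)\Big].
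\]
The last sum over $t$ is at most $\Reg_{\A_i}$, by Definition~\ref{def:online} with $k=0$.
\end{proof}

\section{Discussion}
The tax has a plain meaning. The last line of the proof of Claim~\ref{claim:taxed} shows that, up to a shift common to all bids, the reward of a bid is its truthful price minus its actual price. For example, take one bidder in a first-price auction whose lowest winning bid has index $h\ge1$. The taxed auction posts the price $\theta_h$, and each bid $k\ge h$ has reward $r_k-r_0=\theta_h-\frac kK$. In general, a learner who keeps up with the zero bid cannot, on average, pay much more than the truthful prices.

The proof uses the feasible set $\X$ only through the fact that $\tilde\M^{(t)}$ reuses the allocations of $\M^{(t)}$. It therefore applies unchanged to any feasible set $\X\subseteq[0,1]^n$, such as that of several identical items with unit-demand bidders, once $\Mye(\D)$ is defined over the same set. Independence across bidders is used once, to replace the realized tax by its average under $\bpi^{(i,t)}$. That step fails for correlated values, which neither the theorem nor our argument covers.

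\end{document}
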